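# Subgroups with few conjugates in uncountable FC-groups: laws, trees and strong colourings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tomkinson asked whether an FC-group $G$ with $|G/Z(G)|=\kappa>\omega$ can have fewer than $\kappa$ conjugates of every subgroup. Brendle obtained independence results for $\kappa=\omega_1$ and $\kappa=\omega_2$. We prove in ZFC that such groups exist for a proper class of cardinals, and under GCH that they exist exactly when $\kappa$ is a successor. The example at $\omega_1$ needs only CH. It refutes a conjecture of Brendle and separates Tomkinson's classes $\mathcal Y$ and $\mathcal Z$. For $\kappa\le\aleph_\omega$ we determine when there is an extraspecial example. Finally, the absence of examples at every $\omega_n$ is equiconsistent with infinitely many inaccessible cardinals.

## Introduction

**The problem and earlier work.** A group is *FC* if each element has finitely many conjugates. B. H. Neumann proved that if each subgroup of a group has finitely many conjugates, then the centre has finite index. Tomkinson [17, Question 7A] asked whether the analogue for an uncountable cardinal $\kappa$ can fail among FC-groups.

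Call $G$ a *$\kappa$-example* if $G$ is FC, $|G/Z(G)|=\kappa$, and every subgroup has fewer than $\kappa$ conjugates. If the last condition is imposed only on abelian subgroups, call $G$ a *weak $\kappa$-example*. The two notions agree for extraspecial groups, whose non-abelian subgroups are normal. The basic restriction is due to Tomkinson ([16], [17, Theorem 7.20]).

> **(T)** Every weak $\kappa$-example $G$ has a subgroup $U$ with $|U|<\kappa$ and $[G:C_G(U)]=\kappa$.

Tomkinson [15] also showed that no $\omega_1$-example is extraspecial.

The closest work to ours is Brendle's [2], and we know of no later work on the question. He proved the following.

* CH gives a weak $\omega_1$-example, and consistently there is none.
* A Kurepa tree gives an extraspecial $\omega_2$-example, and such a group gives a weak Kurepa tree.
* Relative to an inaccessible cardinal, it is consistent that there is no weak $\omega_1$-example and no weak $\omega_2$-example.

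All his FC examples use hypotheses beyond ZFC. He conjectured that there are no $\omega_1$-examples, expected that a weak Kurepa tree should suffice at $\omega_2$, and left open whether examples can be excluded for $\kappa\ge\omega_3$.

A related problem [17, Question 3F] concerns two classes of locally finite groups. A group $G$ is in $\mathcal Y$ if, for every infinite $\nu$, each subgroup $U$ of size less than $\nu$ has $[G:N_G(U)]<\nu$. The class $\mathcal Z\subseteq\mathcal Y$ is defined in the same way with centralizers. Tomkinson asked whether the classes are equal.

**The main results.** We begin with $\omega_1$.

**Theorem A.** *Assume CH. Then there is a locally finite 2-group of size $\omega_1$ which is an $\omega_1$-example. It belongs to $\mathcal Y\setminus\mathcal Z$.*

Thus Questions 1, 1′ and 1″ of [2] have negative answers under CH. Together with [2, Theorems B and B′], this shows that the first two are independent of ZFC.

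The next theorem involves the following statement.

> $K(\kappa)$: there are a set $X$ with $|X|<\kappa$ and a family $\mathcal F$ of $\kappa$ subsets of $X$ such that $|\{f\cap Y:f\in\mathcal F\}|<\kappa$ for every countable $Y\subseteq X$.

**Theorem B.** *Let $p$ be a prime and $\omega<\kappa\le\aleph_\omega$. Some extraspecial $p$-group is a $\kappa$-example if and only if $K(\kappa)$ holds. In particular, there is an extraspecial $\omega_2$-example if and only if there is a weak Kurepa tree.*

The construction behind Theorem B answers Tomkinson's question without additional axioms.

**Theorem C.** *Let $p$ be a prime, let $\theta$ be an infinite regular cardinal, and put*
$$\kappa=\min\big(2^\theta,\ \aleph_{\aleph_{\theta^+}}\big)^+ .$$
*Then some extraspecial $p$-group is a $\kappa$-example. So ZFC proves that there are $\kappa$-examples for arbitrarily large $\kappa$, and for some $\kappa\le(2^\omega)^+$.*

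Under GCH we obtain the answer for every cardinal.

**Theorem D.** *Assume GCH and let $\kappa>\omega$. The following are equivalent.*

1. *There is a $\kappa$-example.*
2. *There is a weak $\kappa$-example.*
3. *$\kappa$ is a successor cardinal.*

*For successor $\kappa\ge\omega_2$ the example can be an extraspecial $p$-group, for any prime $p$.*

In the other direction, no single $\omega_n$ can serve in Theorem C.

**Theorem E.** *The following theories are equiconsistent.*

* *(a) ZFC + there are infinitely many inaccessible cardinals.*
* *(b) ZFC + there is no weak $\omega_n$-example for any $n$ with $1\le n<\omega$.*
* *(c) ZFC + there is no extraspecial $\omega_n$-example for any $n$ with $2\le n<\omega$.*

**The organization of the paper.** Section 1 lists the set theory we quote. Section 2 proves Theorem A, using an infinite descending chain of varieties of 2-groups. Section 3 reduces the construction of extraspecial examples to alternating forms on trees. Theorems B and C are proved in §4, Theorem D in §5, and Theorem E in §6. Section 7 says what remains open.

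**Notation.** The lower central series is written $\gamma_c(G)$, and the Frattini subgroup $\Phi(G)$. For sets of ordinals, $a<b$ means that each member of $a$ is below each member of $b$, and
$$I\circledast J=\{(\alpha,\beta)\in I\times J:\alpha<\beta\}.$$
A *branch* of a tree always meets every level. The *trace* of a set $b$ on $Y$ is $b\cap Y$. A *weak Kurepa tree* has height and size $\omega_1$ and at least $\omega_2$ branches.

## §1. Results quoted from set theory

**1.1. Colourings.** For regular $\mu$, write $\Pr(\mu,\theta)$ for Shelah's principle $\Pr_1(\mu,\mu,\theta,\omega)$. It provides a colouring $c:[\mu]^2\to\theta$ with the following property. Whenever $F_\xi$ ($\xi<\mu$) are finite subsets of $\mu$ with $F_\xi<F_\eta$ for $\xi<\eta$, and $i<\theta$, there are $\xi<\eta$ such that $c$ is constantly $i$ on $F_\xi\times F_\eta$.

**(C1)** (Shelah [9, Chapter III], [10].) If $\mu$ is the successor of an uncountable regular cardinal, then $\Pr(\mu,\mu)$ holds. Hence so does $\Pr(\mu,\theta)$ for $\theta\le\mu$.

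**(C2)** Let $\nu>\theta$ be singular, and suppose that $\nu'\not\to[\nu']^2_\theta$ for all sufficiently large regular $\nu'<\nu$. Then $\nu^+\not\to[\nu^+]^2_\theta$ (Todorcevic's argument with scales [14]; see [4]). This implies $\Pr(\nu^+,\theta)$ (Rinot [8, Theorem 1]).

Induction on $\mu$ now gives:

**(C3)** If $\theta<\mu$ are infinite regular cardinals, $\mu\ne\omega_1$, and no cardinal in $(\theta,\mu]$ is weakly inaccessible, then $\Pr(\mu,\theta)$ holds.

At $\omega_1$ we use Moore's theorem instead.

**(C4)** (Moore [6, §4].) There is a function $\operatorname{osc}:[\omega_1]^2\to\omega$ with the following property. Let $\mathcal A,\mathcal B$ be uncountable families of pairwise disjoint $n$-element subsets of $\omega_1$, and let $N<\omega$. Then there are $a\in\mathcal A$ and $b_m\in\mathcal B$ ($m<N$) with $a<b_m$ and
$$\operatorname{osc}(a(i),b_m(j))=\operatorname{osc}(a(i),b_0(j))+m\qquad(i,j<n).$$

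**1.2. Club guessing** (Shelah; see [1]). Let $\lambda\ge\omega_2$ be regular, and let $S\subseteq\lambda$ be a stationary set of ordinals of cofinality $\omega$. There are cofinal sets $C_\delta\subseteq\delta$ of order type $\omega$, for $\delta\in S$, such that every club of $\lambda$ contains some $C_\delta$.

**1.3. Two theorems of pcf theory,** both due to Shelah.

**(P1)** ([9, Chapter IX]; see [1].) If $\mathfrak b$ is an infinite interval of regular cardinals with $|\mathfrak b|<\min\mathfrak b$, then $\operatorname{pcf}\mathfrak b$ is an interval of regular cardinals of size less than $|\mathfrak b|^{+4}$.

**(P2)** ([9, II.3.5]; see [11, 10.1].) Let $\sigma$ be regular, and let $\lambda_i$ ($i<\sigma$) be increasing regular cardinals above $\sigma^+$ with $\lambda_i>\max\operatorname{pcf}\{\lambda_j:j<i\}$. Then there is a tree of height $\sigma$ whose $i$-th level has size less than $\lambda_i$ and which has more than $\sup_i\lambda_i$ branches.

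## §2. Laws of finite 2-groups and the case $\kappa=\omega_1$

**2.1.** As in [2, 4.2], we shall extend a countable group by automorphisms obtained from a CH diagonalization. The new ingredient is a sequence of finite groups in which every large subgroup contains a given central element. This must remain true in their central product. We ensure it by detecting the central element in each factor with a word that is a law in all the other factors.

Call a word $w(x_1,\dots,x_k)$ *essential* if it becomes trivial in the free group whenever one variable is replaced by $1$. Such a word lies in the $k$-th term of the lower central series, because every nonconstant monomial in its Magnus expansion involves all the variables (cf. [7, Chapter 3]).

**2.2. Lemma.** *Let $\mathfrak V$ be a locally finite variety of 2-groups, and let $w$ be an essential word in $k\ge3$ variables which is not a law of $\mathfrak V$. For each $n\ge1$ there are an integer $r$, a finite group $P\in\mathfrak V$ and a central involution $z\in P'$ such that:*

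1. *$P/\Phi(P)$ has dimension $nr$;*
2. *if $g_1,\dots,g_r\in P$ are independent modulo $\Phi(P)$, then $z$ lies in the subgroup generated by the elements $w(g_{i_1},\dots,g_{i_k})$ with $i_1<\dots<i_k$.*

*Proof.* Let $2^e$ be the exponent of $\mathfrak V$. Choose $r$ with $\binom rk>enr^2$. The free group of rank $k$ in $\mathfrak V$ is nilpotent, so there is a $c\ge 3$ such that $w$ lies in its $\gamma_c$ but not in its $\gamma_{c+1}$.

Let $R$ be the free group of rank $nr$ in the variety of $\mathfrak V$-groups of class at most $c$. On $R$, the word $w$ agrees with a product of commutators of weight $c$. So its values lie in the central subgroup $\gamma_c(R)$ and depend only on the arguments modulo $R'$.

For an $r$-tuple $g$ independent modulo $\Phi(R)$, let $W(g)$ be the subgroup generated by the $\binom rk$ values in (2). The tuple extends to a generating set of size $nr$. This is a free basis, since $R$ is finite and relatively free. Each of the values is therefore nontrivial. The retraction onto $\langle g_{i_1},\dots,g_{i_k}\rangle$ fixes the corresponding value and kills all the others, as $w$ is essential. Hence $|W(g)|\ge2^{\binom rk}$.

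There are at most $|R/R'|^r\le2^{enr^2}$ subgroups $W(g)$. A uniformly random character of $\gamma_c(R)$ is trivial on $W(g)$ with probability $1/|W(g)|$. So some character $\chi$ is nontrivial on every $W(g)$.

Put $P=R/\ker\chi$, and let $z$ be the involution in the cyclic group $\gamma_c(R)/\ker\chi$. Since $\ker\chi\le\Phi(R)$, (1) holds. Every nontrivial subgroup of that cyclic group contains $z$, which gives (2). ∎

**2.3. Proposition.** *There are $P_n,z_n,r_n,w_n$ ($n\ge1$) as in Lemma 2.2 such that $w_n$ is a law of $P_m$ whenever $m\ne n$.*

*Proof.* Vaughan-Lee [18] showed that a certain soluble variety of 2-groups of finite exponent has uncountably many subvarieties. This variety is locally finite. Not all of its subvarieties can be defined by finitely many further laws, so it contains a chain $\mathfrak V_0\supsetneq\mathfrak V_1\supsetneq\cdots$.

Let $k_j$ be the least number of variables in a law of $\mathfrak V_{j+1}$ that fails in $\mathfrak V_j$. For fixed $k$, the free groups of rank $k$ in the $\mathfrak V_j$ are finite, so they eventually stabilize. Thus $k_j\to\infty$.

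Such a law $w$ in $k_j$ variables can be chosen essential. Indeed, by minimality $w|_{x_i=1}$ is a law of $\mathfrak V_j$. So we may replace $w$ by $w\cdot(w|_{x_i=1})^{-1}$, successively for $i=1,\dots,k_j$.

Now choose $j(1)<j(2)<\cdots$ recursively, with $k_{j(n)}\ge3$ larger than the class of every $P_m$ with $m<n$. Let $w_n$ be the essential word just found for $j(n)$, and apply Lemma 2.2 in $\mathfrak V_{j(n)}$. For $m<n$, the word $w_n$ is a law of $P_m$ by the bound on the class. For $m>n$ it is a law because $P_m\in\mathfrak V_{j(n)+1}$. ∎

**2.4. Proof of Theorem A.** Let $H$ be the restricted direct product of the $P_n$, with all the $z_n$ identified to one element $z$. Let $\pi_n$ be the natural map of $H$ onto $V_n=P_n/\Phi(P_n)$. Each $\psi=(\psi_n)\in\prod_nV_n^*$ acts on $H$ as the automorphism
$$h\mapsto h\,z^{\sum_n\psi_n(\pi_nh)}.$$

Use CH to list as $(U^\alpha_n)_n$, $\alpha<\omega_1$, all sequences of subspaces $U_n\le V_n$ with $\dim U_n<r_n$. We choose linearly independent $\psi^\gamma$ ($\gamma<\omega_1$) such that

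$(*)$ if $\alpha<\gamma$, then $\psi^\gamma_n$ vanishes on $U^\alpha_n$ for all but finitely many $n$.

To choose $\psi^\gamma$, enumerate $\gamma$ in type at most $\omega$. Require $\psi^\gamma_n$ to vanish on $U_n^\alpha$ for the first $n$ ordinals $\alpha$ in the enumeration. These subspaces do not span $V_n$, so there are at least two choices for each $n$. Hence we can avoid the countable span of the earlier $\psi^\beta$.

Let $\Psi$ be the span of the $\psi^\gamma$, and put $G=H\rtimes\Psi$. Then
$$G/\langle z\rangle=H/\langle z\rangle\times\Psi .$$
So $G$ is a locally finite FC 2-group, $\Psi$ lies in its second centre, and each $\pi_n$ extends to $G$ with $\Psi$ in its kernel. As $\Psi$ acts faithfully on $H$, we have $[G:C_G(H)]=|G/Z(G)|=\omega_1$.

Let $U\le G$. If $z\in U$, then $\Psi$ normalizes $U$, and $\Psi$ has countable index.

Suppose that $z\notin U$. We claim that $\dim\pi_n(U)<r_n$ for every $n$. Otherwise take $r_n$ elements $g_i=h_i\varphi_i$ of $U$, with $h_i\in H$ and $\varphi_i\in\Psi$, whose images under $\pi_n$ are independent. Write $h_i=\prod_mh_{i,m}$ with $h_{i,m}\in P_m$. The values of a word in $\gamma_3$ do not change when its arguments are multiplied by elements of the second centre. Also $w_n$ is a law of $P_m$ for $m\ne n$. Therefore
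$$w_n(g_{i_1},\dots,g_{i_k})=w_n(h_{i_1},\dots,h_{i_k})=w_n(h_{i_1,n},\dots,h_{i_k,n}).$$
Lemma 2.2(2) now gives $z\in U$, a contradiction.

By the claim and $(*)$, the restriction map $\Psi\to\prod_n\pi_n(U)^*$ has countable image. Its kernel centralizes $U$. So in both cases $U$ has only countably many conjugates.

Finite subgroups have finitely many conjugates, so $G\in\mathcal Y$. The countable subgroup $H$ shows that $G\notin\mathcal Z$. ∎

## §3. Alternating forms on trees

**3.1.** Fix a prime $p$. Given a nondegenerate alternating form on an $\mathbb F_p$-space $V\neq0$, choose a bilinear $\beta$ with $\beta(v,v')-\beta(v',v)=\langle v,v'\rangle$. The multiplication
$$(a,v)(a',v')=(a+a'+\beta(v,v'),\,v+v')$$
makes $\mathbb F_p\times V$ an extraspecial group $G$. A subgroup containing $G'$ is normal. Any other subgroup maps onto an *isotropic* subspace $A$, meaning one on which the form vanishes. Its centralizer is the preimage of $A^\perp$.

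We use a linear version of the construction in [2, 5.3]. Let $T$ be a tree of limit height and $\mathcal B$ a set of branches. Let $E$ and $F$ be the $\mathbb F_p$-spaces with bases $T$ and $\mathcal B$. An alternating form on $E$ extends to $V(\mathcal B)=E\oplus F$ by
$$\langle F,F\rangle=0,\qquad\langle s,b\rangle=\begin{cases}1&s\in b,\\0&s\notin b.\end{cases}$$
We write $V(T)$ when $\mathcal B$ consists of all branches.

For $w=x+f$ with $x\in E$ and $f\in F$, the *length* of $w$ is the number of basis vectors occurring in it. The *support* $\operatorname{supp}A\subseteq T$ of a subspace $A$ is the set of nodes occurring in its members. Put
$$N(w,w')=\langle w,w'\rangle-\langle x,x'\rangle .$$
If $w,w'$ lie in a common isotropic subspace, then $\langle x,x'\rangle=-N(w,w')$.

**3.2. Lemma.** *Suppose that $|\mathcal B|=\kappa>|T|$, and that $\mathcal B$ has at most $|T|$ traces on the support of each isotropic subspace of $V(\mathcal B)$. Then some extraspecial $p$-group is a $\kappa$-example.*

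*Proof.* Distinct branches induce distinct functionals on $E$, so $V=V(\mathcal B)$ modulo its radical has size $\kappa$. If $A$ is isotropic and $b,b'\in\mathcal B$ have the same trace on $\operatorname{supp}A$, then $b-b'\in A^\perp$. Hence $|V/A^\perp|\le|T|$. Apply 3.1 to $V$ modulo its radical. ∎

The remaining lemmas show that $N$ is too simple to cancel a sufficiently complicated form on $E$.

Let $u,v$ be functions with the same ordinal domain, and let $g$ be a function on pairs of their values. Put $g[u,v]=g(u(\Delta),v(\Delta))$, where $\Delta$ is the first place at which $u$ and $v$ differ. Put $g[u,u]=0$.

**3.3. Lemma.** *Let $\rho$ be regular and uncountable, and let $I,J\subseteq\rho$ be unbounded. Let $u_\alpha$ ($\alpha\in I$) and $v_\beta$ ($\beta\in J$) be functions with a common ordinal domain, and let $g$ have finite range. After shrinking $I$ and $J$ to unbounded subsets, one of the following holds on $I\circledast J$.*

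1. *$g[u_\alpha,v_\beta]$ is constant.*
2. *$g[u_\alpha,v_\beta]=g(a_\alpha,b_\beta)$, where $a_\alpha$ is a value of $u_\alpha$, $b_\beta$ is a value of $v_\beta$, and both $\alpha\mapsto a_\alpha$ and $\beta\mapsto b_\beta$ are injective.*

*Proof.* Suppose there are incompatible sequences $t_0,t_1$ such that unboundedly many $u_\alpha$ extend $t_0$ and unboundedly many $v_\beta$ extend $t_1$. Then we get (1).

Otherwise, the sequences extended both by unboundedly many $u_\alpha$ and by unboundedly many $v_\beta$ form a chain. Let $t$ be its union. Let $h(\alpha)$ be the length of the longest common initial segment of $u_\alpha$ and $t$, and define $h'(\beta)$ likewise for $v_\beta$. Shrink $I$ and $J$ so that each of $h,h'$ is constant or strictly increasing. Shrinking again, we may assume that $h(\alpha)<h'(\beta)$ throughout $I\circledast J$, or that $h(\alpha)>h'(\beta)$ throughout, or that $h$ and $h'$ have the same constant value $\gamma$.

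In the first case the pair of values at the first difference is $(u_\alpha(h(\alpha)),t(h(\alpha)))$. It depends only on $\alpha$, so a further shrinking gives (1). The second case is symmetric.

In the third case, if $\gamma$ is the whole domain then all the functions are equal. Otherwise put $a_\alpha=u_\alpha(\gamma)$ and $b_\beta=v_\beta(\gamma)$, and make each of these sequences constant or injective. They cannot have the same constant value $a$: then $(t\restriction\gamma)^\frown a$ would be an initial segment of $t$, against the definition of $\gamma$. So we can shrink until $a_\alpha\ne b_\beta$ always, and then $g[u_\alpha,v_\beta]=g(a_\alpha,b_\beta)$. This is (2) if both sequences are injective. If one is constant, a last shrinking gives (1). ∎

**3.4. Corollary.** *If $\rho$ is regular and uncountable and $w_\alpha\in V(T)$ for $\alpha<\rho$, then $N(w_\alpha,w_\beta)$ is constant on $I\circledast J$ for some unbounded $I,J\subseteq\rho$.*

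*Proof.* We may assume that all the $w_\alpha$ have the same number of nodes and branches, with the same coefficients. Then $N(w_\alpha,w_\beta)$ is a fixed linear combination of truth values of statements $s_\alpha\in b_\beta$ and $s_\beta\in b_\alpha$.

Code a branch by the sequence of its nodes. Code a node $s$ by the sequence of nodes up to and including $s$, followed by a new symbol $*$ at all later levels. Then $s\in b$ if and only if the code of $s$ has value $*$ at the first difference. Apply Lemma 3.3 to each of the finitely many terms. In alternative (2) the symbol $*$ occurs at most once, so the term becomes constant when one index is discarded. ∎

**3.5. Lemma.** *For every $K$ there is a $d$ with the following property. If $w_1,\dots,w_d$ have length at most $K$, then fewer than $2^d$ vectors $(N(w_t,w))_{t\le d}$ arise from vectors $w$ of length at most $K$.*

*Proof.* The $w_t$ involve at most $Kd$ nodes and at most $Kd$ branches. The trace of any branch on these nodes is determined by its highest member, so there are at most $Kd+1$ such traces. For an arbitrary node, consider the set of those among the given branches that pass through it. Any two such sets are nested or disjoint, so there are at most $2Kd+1$ of them. The number of vectors is therefore at most $(p(3Kd+2))^K$, which is less than $2^d$ for large $d$. ∎

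## §4. Strong colourings and extraspecial groups

Strong colourings were used to construct forms without large isotropic subspaces by Shelah and Steprāns [13] and by Shelah and Spinas [12]. Here the form must retain such a property after all branches of a tree are adjoined, and the levels of the tree may be large.

**4.1. Proposition.** *Let $\omega\le\theta<\mu$ with $\mu$ regular, and assume that $\mu=\omega_1$ or that $\Pr(\mu,\theta)$ holds. Let $T$ be a tree of height $\mu$ with $|T|\le2^\theta$. Then there is an alternating form on $E$ for which every isotropic subspace of $V(T)$ has support of bounded height.*

*Consequently, if $T$ has at least $\kappa>|T|$ branches, some extraspecial $p$-group is a $\kappa$-example.*

*Proof.* The last assertion follows from the first by Lemma 3.2, since the trace of a branch on a set of bounded height is determined by one node.

Choose distinct $r_s\in{}^\theta2$ for $s\in T$. Let $\Sigma$ consist of the finite partial functions from $\theta$ to $2$, together with a symbol $\infty$ regarded as contained in no $r_s$. We define a colouring $c:[\mu]^2\to\Sigma$.

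* If $\mu\ne\omega_1$, let $c$ witness $\Pr(\mu,\theta)$.
* If $\mu=\omega_1$, choose $\sigma_v\in\Sigma$ for $v<\omega$ so that each member of $\Sigma$ occurs infinitely often and $\sigma_v=\infty$ unless $v$ is a power of 2. Put $c(\xi,\eta)=\sigma_v$, where $v$ is the 2-adic valuation of $\operatorname{osc}(\xi,\eta)+1$.

Nodes of equal height are orthogonal. If $\operatorname{ht}s<\operatorname{ht}t$, put $\langle s,t\rangle=1$ when $c(\operatorname{ht}s,\operatorname{ht}t)$ is contained in both $r_s$ and $r_t$, and $\langle s,t\rangle=0$ otherwise.

Suppose an isotropic $A$ has support of unbounded height. By the $\Delta$-system lemma and $\theta<\mu$, we find $w_\alpha=x_\alpha+f_\alpha\in A$ for $\alpha<\mu$, with $x_\alpha=\sum_{l}k_ls^l_\alpha$, such that the following hold.

* The heights of the $s^l_\alpha$ form a set $R\cup a_\alpha$, where $|a_\alpha|=n\ge1$ and $R<a_\alpha<a_\beta$ for $\alpha<\beta$.
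* The number of nodes, the coefficients $k_l\ne0$, and the position of $\operatorname{ht}s^l_\alpha$ in $R\cup a_\alpha$ do not depend on $\alpha$. Moreover $\operatorname{ht}s^0_\alpha=a_\alpha(i_0)$.
* For a fixed $\sigma\in\Sigma$, we have $\sigma\subseteq r_{s^l_\alpha}$ if and only if $l=0$.
* The colours $c(\xi,\operatorname{ht}s_\alpha^l)$ with $\xi\in R$ do not depend on $\alpha$. For each of these finitely many colours $\tau$ and each $l$, neither does the truth of $\tau\subseteq r_{s^l_\alpha}$.

By the last condition, the terms of $\langle x_\alpha,x_\beta\rangle$ that involve a node with height in $R$ are constant. By Corollary 3.4, $\langle x_\alpha,x_\beta\rangle$ is constant on some unbounded $I\circledast J$. Hence the sum $S(\alpha,\beta)$ of the terms with heights in $a_\alpha\times a_\beta$ is constant on $I\circledast J$. We contradict this in each case.

*Case $\mu\ne\omega_1$.* Apply $\Pr(\mu,\theta)$ to an increasing sequence of sets $a_\alpha\cup a_\beta$ with $\alpha\in I$ and $\beta\in J$. We obtain $(\alpha,\beta)\in I\circledast J$ with $c$ constantly $\sigma$ on $a_\alpha\times a_\beta$, and then $S(\alpha,\beta)=k_0^2$. We also obtain a pair with $c$ constantly $\infty$, and then $S(\alpha,\beta)=0$.

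*Case $\mu=\omega_1$.* Choose $v$ with $\sigma_v=\sigma$ and $2^{v-1}>n^2$. Shrink $J$ so that, for all $v'\le v$ and all $l$, the truth of $\sigma_{v'}\subseteq r_{s^l_\beta}$ does not depend on $\beta\in J$. By (C4) there are $\alpha\in I$ and $\beta_m\in J$ above $\alpha$, for $m<2^{2v}$, with
$$\operatorname{osc}(a_\alpha(i),a_{\beta_m}(j))+1=o_{ij}+m .$$

Call $m$ *exceptional* if some $o_{ij}+m$ is divisible by $2^{2v}$. At most $n^2$ values are exceptional. There are $2^{v-1}$ values of $m$ for which $o_{i_0i_0}+m$ has valuation exactly $v$, and equally many for which it has larger valuation. Choose a non-exceptional $m$ of the first kind and a non-exceptional $m'$ of the second. Then $m\equiv m'\pmod{2^v}$.

Fix a position $(i,j)$. If $o_{ij}+m$ has valuation less than $v$, then $o_{ij}+m'$ has the same valuation. This position then contributes equally to $S(\alpha,\beta_m)$ and $S(\alpha,\beta_{m'})$. Otherwise both valuations lie in $[v,2v)$, so both colours belong to $\{\sigma,\infty\}$. Such colours contribute only at the pair of nodes with $l=0$, which is at position $(i_0,i_0)$. Thus
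$$S(\alpha,\beta_m)-S(\alpha,\beta_{m'})=k_0^2\ne0. \qquad∎$$

**4.2. Lemma.** *If $\kappa\le\aleph_\omega$ and $K(\kappa)$ holds, then for some infinite $\theta$ there is a tree of height $\theta^+<\kappa$ with at least $\kappa$ branches, whose size is less than $\kappa$ and at most $2^\theta$.*

*Proof.* Let $\mathcal F$ witness $K(\kappa)$. Take a set of least cardinality $\mu$ on which $\mathcal F$ has $\kappa$ traces, and identify it with $\mu$. Since $\omega<\mu<\aleph_\omega$, we have $\mu=\theta^+$ for some infinite $\theta$.

The traces on the ordinals $\xi<\mu$ form a tree with at least $\kappa$ branches. Its levels have size less than $\kappa$ and at most $2^\theta$. The level sizes are bounded below $\kappa$. For regular $\kappa$ this holds because $\mu<\kappa$. For $\kappa=\aleph_\omega$ it holds because they are nondecreasing and $\operatorname{cf}\mu>\omega$. ∎

**4.3. Proof of Theorem B.** If $K(\kappa)$ holds, combine Lemma 4.2, (C1) and Proposition 4.1.

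The converse follows [2, 5.4]. Let $G$ be an extraspecial $\kappa$-example, and put $V=G/G'$. Let $A\le V$ be isotropic. Its preimage is abelian and has a subgroup $B$ of finite index with $B\cap G'=1$: take a complement to $G'$ in the kernel of the $p$-th power map. Since $N_G(B)=C_G(B)$, it follows that $|V/A^\perp|<\kappa$.

Every countable subset of $V$ lies in a countable nondegenerate subspace, and such a subspace is a sum of two isotropic subspaces. So the functionals $\langle\cdot,v\rangle$ have fewer than $\kappa$ restrictions to any countable set. By (T), they have $\kappa$ restrictions to some set of size less than $\kappa$. The graphs of these restrictions witness $K(\kappa)$.

Finally, the branches of a weak Kurepa tree witness $K(\omega_2)$, and Lemma 4.2 gives the reverse implication. ∎

**4.4. Proof of Theorem C.** Put $\sigma=\theta^+$, $\tau=\aleph_\sigma$ and $\lambda=\aleph_\tau$. Then $\sigma<\tau<\lambda$ and $\operatorname{cf}\lambda=\sigma$. The tree we use will come either from the continuum function or from pcf theory. A similar alternative appears in [3].

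*Case 1: $2^\theta<\lambda$.* Let $\mu$ be least with $2^\mu>2^\theta$. Then $\theta<\mu\le2^\theta$, and $\mu$ is regular by the Bukovský–Hechler theorem. No cardinal $\nu\in(\theta,\lambda)$ is weakly inaccessible, since $\nu=\aleph_\nu<\aleph_\tau$ implies $\nu<\tau=\aleph_\sigma$, and hence $\nu<\sigma$. So either $\mu=\omega_1$, or $\Pr(\mu,\theta)$ holds by (C3). The full binary tree of height $\mu$ has $2^\theta$ nodes and at least $(2^\theta)^+$ branches. Apply Proposition 4.1.

*Case 2: $2^\theta\ge\lambda$.* Let $\delta$ be a limit ordinal with $\sigma<\delta<\tau$, and let $\mathfrak b$ be the set of regular cardinals in $(\tau,\aleph_\delta)$. Then $|\mathfrak b|\le|\delta|<\min\mathfrak b$. By (P1),
$$\max\operatorname{pcf}\mathfrak b<\aleph_{|\delta|^{+4}}<\lambda .$$
We can therefore choose regular cardinals $\lambda_i>\tau$, for $i<\sigma$, that are cofinal in $\lambda$ and satisfy the hypothesis of (P2). This gives a tree of height $\theta^+$ with at most $\lambda\le2^\theta$ nodes and at least $\lambda^+$ branches. Apply (C1) and Proposition 4.1. ∎

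## §5. The answer under GCH

Throughout this section we assume GCH. We construct extraspecial $\lambda^+$-examples for $\lambda\ge\omega_2$. Regular and singular $\lambda$ need different forms, but they share a diagonalization.

**5.1. Lemma.** *Let $\lambda$ be uncountable and $\sigma=\operatorname{cf}\lambda$. For each sequence $t$ of ordinals below $\lambda$ of length less than $\sigma$, let a set $S_t\subseteq\lambda$ be given. Call $g$* admissible *if $g(i)\in S_{g\restriction i}$ for all $i\in\operatorname{dom}g$. Let $T$ be the tree of admissible sequences of successor length less than $\sigma$, and suppose $|T|=\lambda$.*

*Let $\nu_i$ ($i<\sigma$) be infinite cardinals such that $\lambda$ is an increasing union of sets of sizes at most $\nu_i$. Suppose that $E$ has an alternating form with this property: for admissible $t$ of length $i$, the set $\{t^\frown\xi:\xi\in S_t\}$ is not covered by the supports of $\nu_i$ isotropic subspaces of $V(T)$.*

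*Then some extraspecial $p$-group is a $\lambda^+$-example.*

*Proof.* List the supports of isotropic subspaces of $V(T)$ as $Y_\beta$, $\beta<\lambda^+$. Every singleton is among them.

We choose admissible $g_\gamma$ of length $\sigma$ by recursion on $\gamma<\lambda^+$. Write $\gamma$ as an increasing union $\bigcup_{i<\sigma}\Gamma_i$ with $|\Gamma_i|\le\nu_i$. Choose $g_\gamma(i)$ so that, for every $\beta\in\Gamma_i$, the node $g_\gamma\restriction(i+1)$ lies outside $Y_\beta$ and differs from $g_\beta\restriction(i+1)$.

The resulting branches are distinct. For $\gamma>\beta$, the trace of the $\gamma$-th branch on $Y_\beta$ has bounded height, so it is determined by one node of the branch. There are thus at most $\lambda$ traces on $Y_\beta$, and Lemma 3.2 applies. ∎

**5.2. Proposition.** *If $\lambda\ge\omega_2$ is regular, some extraspecial $p$-group is a $\lambda^+$-example.*

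*Proof.* Since $\lambda^{<\lambda}=\lambda$, we can choose the $S_t$ to be pairwise disjoint stationary sets of ordinals of cofinality $\omega$. On each of them fix a club guessing sequence $(C_\delta)$ as in 1.2. A node of $T$ is determined by its last entry, and we identify it with that ordinal.

Let $\iota:\omega\to\omega$ take every value infinitely often. For nodes $\gamma<\delta$, compared as ordinals, put
$$\langle\gamma,\delta\rangle=\begin{cases}1&\text{if }|C_\gamma\cap C_\delta|=\iota(|C_\delta\cap\gamma|),\\0&\text{otherwise.}\end{cases}$$

*Claim. For every isotropic $A\le V(T)$ there is a club $D\subseteq\lambda$ such that $C_\delta\not\subseteq D$ for all $\delta\in\operatorname{supp}A$.*

Given the claim, fewer than $\lambda$ supports cannot cover any $S_t$: intersect the corresponding clubs and use guessing. So Lemma 5.1 applies with $\nu_i=|i|+\omega$.

To prove the claim, take a continuous increasing chain $(M_\xi)_{\xi<\lambda}$ of elementary submodels of a large $H(\chi)$. Let each have size less than $\lambda$ and contain $A$ and the objects above. Choose a club $D$ with $M_\xi\cap\lambda=\xi$ for $\xi\in D$.

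Suppose that $C_\delta=\{\xi_0<\xi_1<\cdots\}\subseteq D$, and that $\delta$ occurs in $w=x+f\in A$. Let $K$ be the length of $w$, and write
$$x=x^-+\sum_{l\le n}k_l\delta_l,\qquad\delta=\delta_0<\dots<\delta_n,\quad k_l\ne0,$$
with $x^-$ supported below $\delta$. For $l\ge1$ let $e_l=C_{\delta_l}\cap\delta$, a finite set. Choose $m$ larger than all these $|e_l|$ and so large that these sets and the support of $x^-$ lie below $\xi_m$. Put $e_0=C_\delta\cap\xi_m$, which has size $m$. Let $\zeta^*<\xi_m$ be a strict bound for all the $e_l$ and for the support of $x^-$.

Consider the following statement about $\zeta\ge\zeta^*$:

> There is a vector in $A$ of length at most $K$ whose $E$-component is $x^-+\sum_{l\le n}k_l\gamma_l$, where $\zeta<\gamma_0<\dots<\gamma_n$ and $C_{\gamma_l}\cap(\zeta+1)=e_l$ for all $l\le n$.

Its parameters belong to $M_{\xi_m}$, and $w$ witnesses it for every $\zeta\in[\zeta^*,\xi_m)$. By elementarity it holds for every $\zeta\in[\zeta^*,\lambda)$. Choose a sequence of witnesses $w^\zeta=x^\zeta+f^\zeta$ that belongs to $M_{\xi_m}$.

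Let $j\ge m$ and $\xi_j\le\zeta<\xi_{j+1}$. The nodes $\gamma_l$ of $x^\zeta$ lie in $(\zeta,\xi_{j+1})$, so
$$|C_\delta\cap\gamma_l|=j+1,\qquad C_{\gamma_l}\cap C_\delta=e_l\cap C_\delta .$$
The second set has size $m$ for $l=0$, and smaller size for $l\ge1$.

The other terms of $\langle x^\zeta,x\rangle$ do not depend on $\zeta$. Indeed, for $l'\ge1$ we have $C_{\delta_{l'}}\cap\gamma_l=e_{l'}$ and $C_{\delta_{l'}}\cap C_{\gamma_l}=e_{l'}\cap e_l$. The products of $\gamma_l$ with the nodes of $x^-$ are determined by $e_l$. Hence, for some constant $c$,
$$\langle x^\zeta,x\rangle=\begin{cases}c+k_0^2&\text{if }\iota(j+1)=m,\\c&\text{if }\iota(j+1)=m+1.\end{cases}\tag{1}$$

We finish with the bounded alternation argument familiar from families of finite VC-dimension. Take $d$ from Lemma 3.5. For every tuple $\zeta_1<\dots<\zeta_d$ there is a *forbidden* pattern $\varepsilon\in\{0,1\}^d$. This means that no $x'+f'\in A$ of length at most $K$ satisfies $\langle x^{\zeta_t},x'\rangle=c+k_0^2\varepsilon_t$ for all $t$.

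Fix a uniform ultrafilter on $\lambda$ in $M_{\xi_m}$. A single $\varepsilon$ is forbidden for almost all $\zeta_1$, almost all $\zeta_2$, and so on up to $\zeta_d$. Choose $m\le j_1<\dots<j_d$ with $\iota(j_t+1)=m+1-\varepsilon_t$. Now choose the $\zeta_t$ successively. The large set from which $\zeta_t$ must be taken is unbounded and belongs to $M_{\xi_{j_t+1}}$, so it meets $[\xi_{j_t},\xi_{j_t+1})$. Take $\zeta_t$ there. By (1), $w$ realizes the forbidden pattern, a contradiction. ∎

**5.3. Proposition.** *If $\lambda$ is singular, some extraspecial $p$-group is a $\lambda^+$-example.*

*Proof.* Let $\sigma=\operatorname{cf}\lambda$ and $\rho=\sigma^{++}$. By (C1), fix a colouring $d$ witnessing $\Pr(\rho,\sigma)$. For $i<\sigma$ let $g_i:\rho^2\to\mathbb F_p$ be the antisymmetric function, zero on the diagonal, which for $a<b$ is $1$ if $d(a,b)=i$ and $0$ otherwise.

Choose regular cardinals $\theta_i\ge\rho$ ($i<\sigma$), increasing and cofinal in $\lambda$, with $\prod_{j<i}\theta_j^+\le\theta_i$. Let $S_t=\theta_i^+$ for $t$ of length $i$. The level $T_i=\prod_{j\le i}\theta_j^+$ then has size $\theta_i^+$.

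Assign distinct functions $u_s\in{}^{\theta_i}\rho$ to the nodes $s\in T_i$ so that they form a strong Luzin set. This means that every family of $\theta_i^+$ pairwise disjoint injective $k$-tuples of these functions is somewhere dense in $({}^{\theta_i}\rho)^k$, for the topology given by initial segments.

We recall the standard construction. Take an increasing chain $(M_\xi)_{\xi<\theta_i^+}$ of elementary submodels of size $\theta_i$, each containing $\theta_i$ as an element and as a subset. Arrange that their union contains all closed nowhere dense subsets of the finite powers, and that the $\xi$-th function belongs to $M_{\xi+1}$ and is generic for ${}^{<\theta_i}\rho$ over $M_\xi$. By the product lemma, an injective tuple with indices at least $\xi$ avoids every closed nowhere dense set in $M_\xi$. This gives the required property.

Make different levels orthogonal, and put $\langle s,t\rangle=g_i[u_s,u_t]$ for $s,t\in T_i$. By Lemma 5.1 with $\nu_i=\theta_i$, it suffices to show that
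$$|\operatorname{supp}A\cap T_i|\le\theta_i$$
for every isotropic $A$ and every $i$.

Suppose this fails. Choose $\theta_i^+$ vectors in $A$ with the same pattern of levels and coefficients, whose $T_i$-components have the form $x^-+\sum_{l\le n}k_ls^l$. Here $x^-$ is fixed, the $k_l$ are nonzero, and the tuples $(s^0,\dots,s^n)$ are pairwise disjoint and avoid the support of $x^-$.

The corresponding tuples of functions are dense above some $(\tau_0,\dots,\tau_n)$. We may take the $\tau_l$ to be distinct, of equal length, and not initial segments of $u_s$ for any $s$ occurring in $x^-$. For each $\alpha<\rho$, density gives one of our vectors $w_\alpha$ with
$$u_{s^0_\alpha}\supseteq\tau_0{}^\frown\alpha,\qquad u_{s^l_\alpha}\supseteq\tau_l{}^\frown0^\alpha{}^\frown1\quad(l\ge1),$$
where $0^\alpha$ is a sequence of $\alpha$ zeros. For $\alpha<\beta$, level $i$ then contributes a constant plus $k_0^2\,g_i(\alpha,\beta)$ to $\langle w_\alpha,w_\beta\rangle$.

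Apply Corollary 3.4, and then Lemma 3.3 to each term coming from another level. We obtain unbounded $I,J\subseteq\rho$ such that, on $I\circledast J$,
$$0=\langle w_\alpha,w_\beta\rangle=c+k_0^2\,g_i(\alpha,\beta)+\sum_qc_q\,g_{j_q}(a^q_\alpha,b^q_\beta).$$
The sum is finite, each $j_q$ differs from $i$, and the sequences $a^q$ and $b^q$ are injective.

By injectivity we can choose $\alpha_\xi\in I$ and $\beta_\xi\in J$, for $\xi<\rho$, such that the finite sets
$$F_\xi=\{\alpha_\xi,\beta_\xi\}\cup\bigcup_q\{a^q_{\alpha_\xi},b^q_{\beta_\xi}\}$$
are increasing. For some $\xi<\eta$, the colouring $d$ is constantly $i$ on $F_\xi\times F_\eta$. Evaluating at $(\alpha_\xi,\beta_\eta)$ gives $c+k_0^2=0$. Using instead a colour different from $i$ and from all the $j_q$ gives $c=0$. This is a contradiction. ∎

**5.4. Proof of Theorem D.** Trivially (1) implies (2).

If $\kappa$ is a limit cardinal, it is a strong limit. In an FC-group, every subgroup $U$ of size less than $\kappa$ then satisfies $[G:C_G(U)]\le2^{|U|+\omega}<\kappa$. So by (T) there is no weak $\kappa$-example, and (2) implies (3).

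Now let $\kappa=\lambda^+$. For $\lambda=\omega$ use Theorem A. For $\lambda=\omega_1$ use Theorem B, since under CH the binary tree of height $\omega_1$ is a weak Kurepa tree. The remaining cases are Propositions 5.2 and 5.3. ∎

## §6. A model without small examples

**6.1.** The group theory in this section is that of [2]. We quote [2, Theorem 3.2]:

> Let $A$ be a countable periodic abelian group. Let $\Psi$ be a group of automorphisms of $A$ such that $\{a^{-1}a^\psi:a\in A\}$ is finite for each $\psi\in\Psi$. If $\operatorname{cf}|\Psi|>\omega$, then some subgroup of $A$ has $|\Psi|$ images under $\Psi$.

**Lemma.** *Let $\kappa$ be regular and uncountable. Suppose that $K(\kappa)$ fails, and that any $\kappa$ dense subsets of a countable partial order are met by a filter. Then there is no weak $\kappa$-example.*

*Proof.* Suppose $G$ is one. By [2, Introduction] we may take $G$ periodic. Let $U$ be as in (T). Passing to its normal closure, we may assume that $U$ is normal.

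Apply the failure of $K(\kappa)$ to the graphs of the automorphisms that $G$ induces on $U$. Taking a normal closure again, we get a countable normal subgroup $H$ on which $G$ induces $\kappa$ automorphisms.

Call two of these automorphisms equivalent if they agree on $C_H(Y)$ for some finite $Y\subseteq H$. Such centralizers have finite index, so the equivalence classes are countable. Choose $\kappa$ pairwise inequivalent automorphisms. Any two of them differ on a dense set of members of the countable partial order of finite abelian subgroups of $H$. The union of a filter meeting all these dense sets is an abelian subgroup $A$ with $[G:C_G(A)]=\kappa$.

Since $[G:N_G(A)]<\kappa$, the group $N_G(A)/C_G(A)$ has size $\kappa$. The quoted theorem gives a subgroup of $A$ with $\kappa$ conjugates, a contradiction. ∎

**6.2. The forcing.** We use a simultaneous version of Mitchell's forcing [5]. Let $\kappa_0=\omega_1$, let $\kappa_1<\kappa_2<\cdots$ be inaccessible, and let $\kappa_\omega$ be their supremum. Let $\chi$ be the ordinal $\kappa_\omega+\kappa_\omega$. For $Z\subseteq\chi$, let $\mathbb P_Z$ be the set of finite partial functions from $Z\times\omega$ to $2$.

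A condition in $\mathbb M$ is a pair $(p,q)$ as follows.

* $p\in\mathbb P_\chi$.
* $q$ is a partial function on $[\omega_1,\kappa_\omega)$ with $|\operatorname{dom}q\cap[\kappa_{n-1},\kappa_n)|<\kappa_{n-1}$ for all $n\ge1$.
* For $\beta\in\operatorname{dom}q\cap[\kappa_{n-1},\kappa_n)$, $q(\beta)$ is a $\mathbb P_{\beta+1}$-name for a condition in $\operatorname{Col}(\kappa_{n-1},\beta)$. We use one name from each class of names forced to be equal.

Put $(p',q')\le(p,q)$ if $p'\supseteq p$, $\operatorname{dom}q'\supseteq\operatorname{dom}q$, and $p'\Vdash q'(\beta)\le q(\beta)$ for all $\beta\in\operatorname{dom}q$. Write $q'\le^*q$ for $(\emptyset,q')\le(\emptyset,q)$. The order $\le^*$ is countably closed.

If $(p',q')\le(p,q)$, we can arrange $q'\le^*q$ without changing the condition, up to equivalence. To do so, replace each $q'(\beta)$ by the name which equals $q'(\beta)$ if the restriction of $p'$ to $(\beta+1)\times\omega$ is in the generic filter, and equals $q(\beta)$ otherwise. We call this *mixing*.

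Let $\mathbb M_n$ consist of the conditions with $\operatorname{dom}q\subseteq\kappa_n$. It has the $\kappa_n$-chain condition by the $\Delta$-system lemma. The functions $q$ with domain contained in $[\kappa_n,\kappa_\omega)$ form a $\kappa_n$-closed order under $\le^*$. By mixing, $\mathbb M$ is a projection of the product of these two orders.

Let $\mathcal G$ be $\mathbb M$-generic over the ground model $\mathcal V$. By Easton's lemma, every sequence of ordinals of length less than $\kappa_n$ in $\mathcal V[\mathcal G]$ lies in $\mathcal V[\mathcal G\cap\mathbb M_n]$. Thus each $\kappa_n$ is preserved. The cardinals between consecutive $\kappa_n$ are collapsed, so $\kappa_n=\omega_{n+1}$ in $\mathcal V[\mathcal G]$.

The order $\mathbb M$ has $\mathbb P_{\chi\setminus\kappa_\omega}$ as a direct factor. A family of fewer than $\aleph_\omega$ dense subsets of a countable order depends on fewer than $\aleph_\omega$ of these Cohen reals. One of the remaining reals provides a filter meeting the whole family.

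**6.3. Lemma.** *In $\mathcal V[\mathcal G]$, $K(\kappa_n)$ fails for every $n$.*

*Proof.* $K(\omega_1)$ is trivially false, so let $n\ge1$. If $K(\kappa_n)$ holds, Lemma 4.2 gives a tree $T$ of uncountable regular height $\mu$, with fewer than $\kappa_n$ nodes and at least $\kappa_n$ branches. We take its underlying set to be an ordinal.

The tree lies in $\mathcal V[\mathcal G\cap\mathbb M_n]$. By the chain condition it has a name in
$$\mathbb R=\{(p,q):p\in\mathbb P_Z,\ \operatorname{dom}q\subseteq\alpha\},$$
for some $\alpha\in[\kappa_{n-1},\kappa_n)$ and some $Z\subseteq\chi$ with $|Z|<\kappa_n$ and $Z\cap\kappa_n=\alpha$. Restriction to these coordinates, $s\mapsto s\restriction\mathbb R$, projects $\mathbb M$ onto $\mathbb R$.

Since $|\mathbb R|<\kappa_n$, some branch is not in $\mathcal V[\mathcal G\cap\mathbb R]$. Let $(p,q_0)$ force that $\dot b$ is such a branch, and write $\dot b(\eta)$ for its node at level $\eta$. We adapt Mitchell's branch argument.

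Every $s\le(p,q_0)$ has two extensions with the same restriction to $\mathbb R$ that decide some $\dot b(\eta)$ differently. Otherwise $s$ would force that the branch can be computed from $\mathcal G\cap\mathbb R$, by reading the decisions of those $s'\le s$ with $s'\restriction\mathbb R\in\mathcal G$.

Let $q\le^*q_0$ and $\xi<\mu$ be given. First extend $(p,q)$ to decide $\dot b(\xi)$. Then split as above into $(p^0,q^0)$ and $(p^1,q^1)$. By mixing we may assume $q^0,q^1\le^*q$, and the restrictions to $\mathbb R$ remain equal.

Choose a coordinate $(\alpha,j)$ used by neither $p^0$ nor $p^1$, and extend $p^i$ by giving it the value $i$. Define $q'$ to agree with $q^0$ and $q^1$ below $\alpha$. For $\beta\ge\alpha$, let $q'(\beta)$ be the name that equals $q^i(\beta)$ when the generic bit at $(\alpha,j)$ is $i$, reading undefined values as trivial conditions. Then $q'\le^*q$. Since $\alpha\notin Z$, the conditions $(p^0,q')$ and $(p^1,q')$ have the same restriction to $\mathbb R$. They decide $\dot b(\xi)$ in the same way and some $\dot b(\eta)$ differently.

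Repeat this for $\nu<\omega_1$, taking lower bounds at limit stages. We get a $\le^*$-decreasing sequence $(q_\nu)$, conditions $p^0_\nu,p^1_\nu\le p$, and levels $\xi_\nu,\eta_\nu$, with $\xi_\nu$ above all earlier $\eta_{\nu'}$. The conditions $(p^i_\nu,q_{\nu+1})$, for $i=0,1$, agree on $\dot b(\xi_\nu)$ and disagree on $\dot b(\eta_\nu)$.

As $\mathbb P_\chi\times\mathbb P_\chi$ is ccc, there are $\nu<\nu'$ such that $p^i_\nu$ and $p^i_{\nu'}$ are compatible for both values of $i$. The two conditions
$$(p^i_\nu\cup p^i_{\nu'},\ q_{\nu'+1}),\qquad i=0,1,$$
have the same restriction to $\mathbb R$. They force the same node at level $\xi_{\nu'}$ to have different predecessors at level $\eta_\nu$. This is impossible, since the tree has an $\mathbb R$-name. ∎

**6.4. Proof of Theorem E.** By 6.1–6.3, a model of (a) has a forcing extension satisfying (b). Clearly (b) implies (c).

Assume (c), and let $n\ge2$. By Theorem B, $K(\omega_n)$ fails. The usual argument for Kurepa trees now shows that $\omega_n$ is inaccessible in $L$. If it were not, it would be a successor cardinal in $L$. We could then choose $A\subseteq\omega_{n-1}$ such that $\omega_n$ is the successor of $\omega_{n-1}$ in $L[A]$. The binary tree of height $\omega_{n-1}$ computed in $L[A]$ has $\omega_{n-1}$ nodes, by condensation, and at least $\omega_n$ branches. Its branches would witness $K(\omega_n)$.

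Thus $L$ satisfies (a). ∎

## §7. Open problems

**7.1.** Without GCH we do not have a description of all the cardinals at which examples exist. The cardinal in Theorem C depends on the value of $2^\theta$. By Theorem E, the least regular cardinal at which ZFC might always provide an example is $\aleph_{\omega+1}$. Does ZFC prove that there is an $\aleph_{\omega+1}$-example? The proof of 5.3 uses GCH to prevent the forms on higher levels from cancelling those on lower levels, and we have no substitute for this in ZFC.

**7.2.** By Theorem A and [2, Theorem B′], the equality $\mathcal Y=\mathcal Z$ for groups of size $\omega_1$ is independent of ZFC. We do not know whether it can consistently hold for groups of all cardinalities.
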